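# Nearly work-efficient parallel derandomization of finite automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We parallelize the method of conditional expectations for arbitrary read-once automata. Given $\ell$ weighted automata with $\eta$ states that read the same $n$ bits, our deterministic algorithm finds an input whose total weight is at most the expectation plus an inverse polynomial. It has polylogarithmic depth and work $\tilde O(n\ell\eta^\omega)$, which is the work used just to compute the expectation by parallel matrix multiplication. For polylogarithmic $\eta$ this is nearly linear in the input size. No Lipschitz condition is needed.

Among the consequences, the deterministic parallel work for the Gale–Berlekamp game falls from $\tilde O(n^{3.5})$ to $\tilde O(n^2)$, and for Goemans–Williamson rounding from $\tilde O(mn^3)$ to $\tilde O(mn)$. The main tool is a new $k$-wise independent space whose conditional expectations can be computed with overhead polynomial in $k$ and $\log n$.

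## 1. Introduction

Many randomized algorithms are analyzed through statistics that small automata compute while reading the random bits. Sequentially, the method of conditional expectations derandomizes such an algorithm at about the cost of computing the expectation. It fixes one bit at a time, so its depth is at least $n$. We ask whether polylogarithmic depth is possible without a polynomial increase in work.

### Previous results

Nisan [Ni92, Ni94], Karger and Koller [KK], Mahajan, Ramos and Subrahmanyam [MRS], and Sivakumar [Si] developed NC algorithms that fool automata with large polynomial work. Harris [Ha19] reduced the polynomial.

The best general bound I know is due to Giliberti and Harris [GH]. Their Theorem 2.2, with matrix multiplication to compute expectations, fools $\ell$ automata to additive error $\varepsilon$ with work
$$\tilde O\big(n\ell\eta\,\mathfrak V^2/\varepsilon^2+n\ell\eta^\omega\big).$$
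Here the *total variability* $\mathfrak V$ is a sum of sensitivities over all $n$ steps. It can be $\Theta(n)$ for a Boolean test such as parity, and the first term is then $n^3\ell\eta/\varepsilon^2$. They note that their algorithms are still not work-efficient.

Linear or almost linear work was known for special objectives:

- those analyzed by pairwise independence [Lu, GJ];
- explicit sums of functions of few variables [BR, MNN, Ha18];
- Chernoff-type bounds for linear forms [GGR, GG].

### New results

A *test* of length $n$ and width $\eta$ is a function
$$f(x)=u^{\mathsf T}A_1(x_1)A_2(x_2)\cdots A_n(x_n)\,v,$$
given by vectors $u,v$ and a real $\eta\times\eta$ matrix for each position and letter. Letters are bits unless stated otherwise. Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm, and logarithms are binary.

The test is *$B$-bounded* if $u$, $v$ and every product of consecutive matrices, including the empty product, have norm at most $B$ for every input. For example, a deterministic or probabilistic automaton with $\eta$ states and final weights in $[-W,W]$, where $W\ge1$, is $W\sqrt\eta$-bounded. Its transitions may depend on time. We also allow real parts of complex tests, since these are real tests of twice the width.

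Fix any constant $\omega\le 3$ larger than the exponent of matrix multiplication, such as $2.38$.

**Theorem 1.** *Let $F$ be a sum of $\ell$ $B$-bounded tests of length $n$ and width at most $\eta$. Let $0<\varepsilon<1$ and $N=2n\ell\eta B/\varepsilon$. A deterministic parallel algorithm finds $x\in\{0,1\}^n$ with*
$$F(x)\le \mathbb E F+\varepsilon$$
*in work $n\ell\eta^\omega\operatorname{polylog}N$ and depth $\operatorname{polylog}N$.*

Thus the first term in the bound of [GH] disappears for the task of finding a good input. The work depends only polylogarithmically on $1/\varepsilon$, so union bounds over many rare events are affordable.

The table lists the consequences, which are proved in Section 6. All algorithms are deterministic and have polylogarithmic depth.

| Task | Previous work bound | This paper |
|---|---|---|
| Attain the mean of an average of automata, up to $\varepsilon$ | $\tilde O(n\ell\eta\mathfrak V^2/\varepsilon^2+n\ell\eta^\omega)$ [GH] | $\tilde O(n\ell\eta^\omega)$ |
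| Fool $\ell$ automata of polylogarithmic width | $\tilde O(n^3\ell/\varepsilon^2)$ in the worst case [GH] | $\tilde O(n\ell/\varepsilon^2)$ |
| Gale–Berlekamp with constant $\sqrt{2/\pi}$ | $\tilde O(n^{3.5})$ [GH] | $\tilde O(n^2)$ |
| MAX-CUT rounding, fixed $\varepsilon$ | $\tilde O(mn^3)$ [GH] | $\tilde O(mn)$ |
| Johnson–Lindenstrauss for $\ell$ vectors in $\mathbb R^d$ | a larger polynomial [Si, Ha19] | $\tilde O(\ell d/\varepsilon^2)$ |

Theorem 1 also covers independent variables with $\sigma$ values and arbitrary distributions. Round the distributions and generate each variable from $O(\log(N\sigma))$ fair bits by its inverse distribution function. Fix the first bit of every variable, then the second, and so on. Each round is a binary instance whose matrices are averages of the given ones. The additional work is $\tilde O(n\ell\sigma\eta^2)$.

The core of the proof is an exact result for polynomials of low degree.

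**Theorem 2.** *Let $\Psi:\{0,1\}^n\to\mathbb R$ have degree at most $k$, and be given as a sum of $\ell$ tests of width at most $\eta$. One can deterministically find $x$ with $\Psi(x)\le\mathbb E\Psi$ using $n\ell\eta^3\operatorname{poly}(k,\log n)$ arithmetic operations and comparisons, in depth $\operatorname{poly}(k,\log(n\ell\eta))$.*

Such a polynomial can have $\binom nk$ monomials. The classical binary search through a $k$-wise independent space [Lu, BR, MNN] processes them individually.

### Outline and credit

Section 2 constructs a chain of linear codes over which matrix products are cheap to average, and in which few steps affect functions of low degree. Section 3 applies these chains recursively to prove Theorem 2. Each level shortens the instance, which pays for longer codes at the next level. There are only $O(\log\log n)$ levels.

Section 4 reduces arbitrary bounded tests to degree $O(\log N)$ and obtains work $\tilde O(n\ell\eta^6)$. Section 5 lowers the exponent $6$ to $\omega$.

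The composition of codes follows generalized concatenation [BZ] and successive cancellation [Ar]. Lemma 5 uses the recursive structure of Nisan's generator [Ni92]. Lemma 6 is the decomposition of Forbes and Kelley [FK], from the "bounded independence plus noise" approach [HLV]. We prove everything we need from these sources. We use exact arithmetic until the end of Section 5, where we show that polylogarithmic precision suffices.

## 2. Schedules

Let $\Sigma=\mathbb F_2^w$. The *weight* $\operatorname{wt}(\chi)$ of a linear functional $\chi:\Sigma^b\to\mathbb F_2$ is the number of positions on which it depends. A function on $\Sigma^b$ has *degree at most $k$* if it is a linear combination of characters $(-1)^\chi$ of weight at most $k$.

A *schedule* on $\Sigma^b$ is a sequence of *stages* $t=1,\dots,T$. Stage $t$ consists of a linear map $g_t:\Sigma\to\Sigma^b$ and a positive integer $d_t$, its *order*. We require:

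> For every $\chi\ne0$, some stage has $\chi\circ g_t\neq0$. The last such stage, denoted $t(\chi)$, satisfies $\operatorname{wt}(\chi)\ge d_{t(\chi)}$.

Put $t(0)=0$ and $C_t=\sum_{s>t}\operatorname{im}g_s$. Then $C_0=\Sigma^b$ and $C_T=\{0\}$. For any offset $a$,
$$\mathbb E_{x\in a+C_t}(-1)^{\chi(x)}=\begin{cases}(-1)^{\chi(a)}&t(\chi)\le t,\\0&t(\chi)>t.\end{cases}\tag{1}$$

A subspace of $\Sigma^b$ has *overlap at most $r$* if it has a spanning set in which each vector is assigned an interval containing its support, and each position lies in at most $r$ of these intervals. Overlap is needed only in Section 5.

**Lemma 3 (composition).** *Let $g,g'$ be schedules on $\Sigma^b,\Sigma^{b'}$. View $\Sigma^{bb'}$ as $b'$ consecutive blocks of length $b$. For each pair $(t,t')$, in lexicographic order, take the stage*
$$z\mapsto(g_t(z_1),\dots,g_t(z_{b'})),\qquad\text{where }(z_1,\dots,z_{b'})=g'_{t'}(z),$$
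*with order $d_td'_{t'}$. These stages form a schedule $g*g'$, and*
$$C_{(t,t')}=\{(g_t(z_p))_p:(z_p)_p\in C'_{t'}\}+(C_t)^{b'}.\tag{2}$$
*The overlap of this space is at most the sum of the overlaps of $C_t$ and $C'_{t'}$.*

*Proof.* Write a nonzero functional by blocks as $\chi=(\chi_1,\dots,\chi_{b'})$. Let $t=\max_p t(\chi_p)$. The functional $\psi=(\chi_p\circ g_t)_p$ on $\Sigma^{b'}$ is nonzero. If $t'$ is its last stage in $g'$, then the last stage of $\chi$ is $(t,t')$.

At least $d'_{t'}$ components of $\psi$ are nonzero. Each corresponding block has $t(\chi_p)=t$, and hence weight at least $d_t$. This proves the weight condition.

In (2), the first summand comes from the stages $(t,s')$ with $s'>t'$. For each $s>t$, the stages $(s,\cdot)$ together span $(\operatorname{im}g_s)^{b'}$, which gives the second summand. The overlap bound follows from (2). ∎

### The construction

Let $\lambda=2^J$. For $0\le j\le J$, put
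$$\lambda_j=\lambda/2^j,\qquad b_j=2^{\lambda_j},\qquad m_j=\lfloor2^{(j+1)/2}\rfloor .$$
We define a schedule $K_j$ on $b_j$ positions with $\lambda_j$ bits per letter.

Identify both the letters and the positions with the field $\mathbb F_{2^{\lambda_j}}$. The *Reed–Solomon stage* $\rho_d$ has order $d$ and map
$$z\mapsto(z\alpha^{d-1})_{\alpha\in\mathbb F_{2^{\lambda_j}}},\qquad\text{with }0^0=1.$$
Let $K_J=(\rho_2,\rho_1)$. For $j<J$, split each letter into two halves. Since $b_j=b_{j+1}^2$, we can form $K_j$ from the following three parts, in this order:

1. $K_{j+1}*K_{j+1}$, acting on the first halves of the letters;
2. $K_{j+1}*K_{j+1}$, acting on the second halves;
3. $\rho_{m_j},\dots,\rho_2,\rho_1$.

We call the stages in the first two parts *inherited*. They ignore half of their input bits. An inherited stage $(t,t')$ receives the order
$$\max\{m_j+1,\ d_td_{t'}\}.\tag{3}$$

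To check the schedule condition, note that a nonzero functional vanishing on the images of $\rho_1,\dots,\rho_e$ has weight greater than $e$. Indeed, polynomials of degree less than $e$ take arbitrary values on any set of at most $e$ positions.

This handles $K_J$ and every functional whose last stage is a Reed–Solomon stage. Any other nonzero functional has weight at least $m_j+1$. Apply Lemma 3 to its restriction to the second halves if that is nonzero, and to the first halves otherwise. This gives the other bound in (3).

Write $K(\lambda)=K_0$. The choice of $m_j$ serves two purposes. It grows exponentially, so few stages have small order. Yet $\sum_jm_j\lambda_j<5\lambda$, so the Reed–Solomon codes are cheap to enumerate.

A *matrix operation* means an addition, multiplication or scalar multiplication of matrices.

**Lemma 4.** *The schedule $K(\lambda)$ has the following properties.*

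(a) *$\sum_t d_t^{-12}\le4$. The stages of order at most $k$ can be listed in order in time $\operatorname{poly}(k,\lambda)$.*

(b) *Given a stage $t$, an offset $a$, and matrix-valued tables $A_p$ on the letters, the matrix $\mathbb E_{x\in a+C_t}\prod_pA_p(x_p)$ can be computed with $2^{O(\lambda)}$ matrix operations in $\operatorname{poly}(\lambda)$ rounds.*

(c) *$C_t$ has overlap at most $2\lambda(1+4\log d_t)$, with an explicit spanning set.*

*Proof.* Describe a stage by a binary tree. A Reed–Solomon stage $\rho_d$ is a leaf labelled $d$. An inherited stage $(t,t')$ is an internal node, labelled by its half, with subtrees $t$ and $t'$.

Suppose the tree of a stage $t$ has $I$ internal nodes and leaf labels $e_0,\dots,e_I$. We claim that
$$d_t\ge e_0e_1\cdots e_I\qquad\text{and}\qquad d_t\ge2^{I/2}.\tag{4}$$
By (3), $d_t$ is at least the product of the orders of any set of nodes of which none is an ancestor of another. Taking the leaves gives the first inequality.

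For the second, take the internal nodes whose children are both leaves. Such a node at depth $j$ has order at least $m_j+1\ge2^{(j+1)/2}$, and its path to the root contains $j+1$ nodes. These paths cover all internal nodes, which proves (4).

(a) There are at most $4^I$ tree shapes with $I$ internal nodes, and $2^I$ ways to label those nodes. Use the first inequality of (4) for two factors of $d_t^{-1}$, and the second for ten. Then
$$\sum_td_t^{-12}\le\sum_{I\ge0}8^I\,2^{-5I}\Big(\sum_{e\ge1}e^{-2}\Big)^{I+1}\le\sum_{I\ge0}2\cdot2^{-I}=4 .$$
The same argument applies to every $K_j$. So each $K_j$ has at most $4k^{12}$ stages of order at most $k$. The inherited ones arise from pairs of such stages of $K_{j+1}$, and the lists can be built from $j=J$ up to the root.

(b) Offsets can be absorbed by shifting the tables. For a Reed–Solomon stage of $K_j$, enumerate $C_t$, which has at most $2^{m_j\lambda_j}$ elements.

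For an inherited stage $(t,t')$, enumerate the at most $2^{m_j\lambda_j}$ words spanned by part 3. For each word, shift the tables by it and proceed as follows; then average the results.

- If the stage is in part 1, average each table over the second half of its letter. If it is in part 2, set the first half to zero. It remains to average over the space (2).
- For each of the $b_{j+1}$ blocks and each of the $b_{j+1}$ letters $z$, recursively compute the average of the block product over $g_t(z)+C_t$.
- Use these matrices as tables in one more recursive call, for $C_{t'}$.

This is correct because independent uniform elements of subspaces sum to a uniform element of their sum.

The number of operations satisfies $W_j\le O(2^{m_j\lambda_j}4^{\lambda_j})\,W_{j+1}$, with $W_J=O(1)$. Hence $\log W_0=O(\sum_jm_j\lambda_j)=O(\lambda)$. The number of rounds satisfies $R_j\le2R_{j+1}+\operatorname{poly}(\lambda)$, so $R_0=\operatorname{poly}(\lambda)$. Constructing the fields by exhaustive search and evaluating the maps $g_t$ fit within the same bounds.

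(c) A node at depth $j$ contributes at most $m_j\lambda_j\le\sqrt2\,\lambda$ Reed–Solomon generators per block. It may also contribute the unit vectors of the second halves, which have overlap at most $\lambda/2$. By Lemma 3, the overlaps from its two children add. The total is at most $2\lambda(2I+1)$, and $I\le2\log d_t$ by (4). ∎

## 3. Proof of Theorem 2

Assume $n\ge4$. By Lemma 4(b), there is a constant $c\ge1$ such that $2^{c\lambda}$ matrix operations suffice to average a block product over each of the cosets $a+g_t(z)+C_t$, for $z\in\mathbb F_2^\lambda$.

Set $L_0=1$. Let $w_i$ be the largest power of two not exceeding $\max\{1,(\log L_i)/c\}$, and put
$$L_{i+1}=2^{w_i}L_i,\qquad n_i=\lceil n/L_i\rceil .$$
Let $s$ be the first index with $L_s\ge n$. Since $w_i\ge\max\{1,(\log L_i)/(2c)\}$, we have $s=O(\log\log n)$. Also, for $i<s$,
$$n_i2^{cw_i}\le2^cn_iL_i=O(n).\tag{5}$$

The procedure $\mathrm{Solve}_i(\Psi,\kappa)$ receives a sum $\Psi$ of $\ell$ tests of length $n_i$. Their letters have $w_{i-1}$ bits, where $w_{-1}=1$, and $\Psi$ has degree at most $\kappa$. The procedure returns a point where $\Psi$ is at most its mean. At level $s$ the length is one, and it tries every letter.

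For $i<s$, add ignored bits so that letters have $w_i$ bits. Pad with identity matrices, and split the positions into $n_{i+1}$ blocks of length $2^{w_i}$. Use the schedule $K(w_i)$ in every block, and maintain an offset $a_p$ for block $p$, initially zero.

At stage $t$, define
$$\Psi_t(z_1,\dots,z_{n_{i+1}})=\mathbb E\,\Psi(x),$$
where the blocks of $x$ are independent and block $p$ is uniform on $a_p+g_t(z_p)+C_t$.

- If $d_t>\kappa$, skip the stage; that is, take every $z_p=0$.
- Otherwise, compute $z=\mathrm{Solve}_{i+1}(\Psi_t,\kappa/d_t)$ and replace each $a_p$ by $a_p+g_t(z_p)$.

After the last stage, return the offsets with the padding removed. Skipped stages are never listed.

**Correctness.** Since the blocks are independent, $\Psi_t$ is a sum of $\ell$ tests of the same width. Their matrices are the block averages from Lemma 4(b).

Consider a character of $\Psi$, with functional $\chi=(\chi_p)_p$. By (1), its contribution to $\Psi_t$ is zero or a signed character. That character depends on $z_p$ only if $t(\chi_p)=t$, in which case $\operatorname{wt}(\chi_p)\ge d_t$. There are at most $\kappa/d_t$ such blocks. So $\Psi_t$ has degree at most $\kappa/d_t$. In particular, it is constant when the stage is skipped.

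The mean of $\Psi_t$ is the expectation of $\Psi$ over the cosets $a_p+C_{t-1}$. By induction on the level, no stage increases this expectation. It begins at $\mathbb E\Psi$ and ends at the value of the returned point.

**Cost.** Start with $\mathrm{Solve}_0(\Psi,k)$. A call at level $i$ corresponds to a sequence of $i$ stages whose orders have product at most $k$. By Lemma 4(a), the number of these sequences is at most
$$\sum_{t_0,\dots,t_{i-1}}\Big(\frac{k}{d_{t_0}\cdots d_{t_{i-1}}}\Big)^{12}\le k^{12}4^i .$$
There are therefore $k^{12}\operatorname{polylog}n$ calls in all, and we execute them one after another. By (5), preparing a call takes $O(n\ell)$ matrix operations in polylogarithmic depth. The same bound covers the search at level $s$. This proves Theorem 2. ∎

## 4. From low degree to arbitrary bounded tests

An *instance* is an input to Theorem 1. Identify a bit $x_j$ with the sign $y_j=(-1)^{x_j}$, and write $A_j=M_j+y_j\Delta_j$. For an interval $I$, expand the ordered product as
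$$A_I(y)=\sum_{S\subseteq I}\widehat A_I(S)\prod_{j\in S}y_j .$$
Call a $B$-bounded test *damped* if, for every interval $I$,
$$\sum_{S\subseteq I}2^{|S|}\|\widehat A_I(S)\|^2\le B^2.\tag{6}$$
An instance is damped if all its tests are.

**Lemma 5.** *An instance of length $n\ge2$ can be solved by successively solving $2\lceil\log n\rceil$ damped instances, each with error $\varepsilon/(2\lceil\log n\rceil)$. They have length at most $n$ and the same $\ell,\eta,B$. The additional work is $\tilde O(n\ell\eta^\omega)$, in polylogarithmic depth.*

*Proof.* Pad to even length. For each pair of positions, introduce three bits $z_j,h_j^0,h_j^1$, and set
$$x_{2j-1}=z_j,\qquad x_{2j}=h_j^{z_j}.$$
If these bits are uniform, so is $x$. First fix all of $h^0$, then all of $h^1$, then $z$. In each step the objective is the conditional expectation of $F$, so the errors add.

Put $Q_j(a,c)=A_{2j-1}(a)A_{2j}(c)$. For a given test, the matrices at position $j$ in the three steps are
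$$\tfrac12Q_j(0,h_j^0)+\tfrac14Q_j(1,0)+\tfrac14Q_j(1,1),\qquad \tfrac12Q_j(1,h_j^1)+\tfrac12Q_j(0,h_j^0),\qquad Q_j(z_j,h_j^{z_j}).$$
Their interval products are averages of original interval products, so all three instances are $B$-bounded. We solve the third recursively; it has length $\lceil n/2\rceil$. At length one we try both bits.

It remains to show that the first two instances are damped. Their matrices have the form $\frac12U_j(y_j)+\frac12R_j$, where $R_j$ does not depend on the bit being chosen. Define independent random pairs
$$(X_j,\xi_j)=\begin{cases}(R_j,0)&\text{with probability }1/2,\\(U_j(\pm1),\pm\sqrt2)&\text{with probability }1/4\text{ each.}\end{cases}$$
The products $\xi_S=\prod_{j\in S}\xi_j$ are orthonormal. Moreover, $\mathbb EX_j=M_j$ and $\mathbb E[\xi_jX_j]=\sqrt2\,\Delta_j$, where $M_j,\Delta_j$ refer to the new instance. Hence
$$\mathbb E\Big[\xi_S\prod_{j\in I}X_j\Big]=2^{|S|/2}\widehat A_I(S).$$
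The product $\prod_{j\in I}X_j$ is always an average of original interval products, so its norm is at most $B$. Bessel's inequality gives (6). ∎

Consider $b$ consecutive positions of a damped test, renumbered $1,\dots,b$, with product $A(y)$. Let $G_j^e$ be the homogeneous part of degree $e$ of $A_1\cdots A_j$. For $k\ge1$, define
$$L=\sum_{e=0}^kG_b^e,\qquad P=\sum_{j=1}^b\|G_j^k\|^2 .$$
Both have degree at most $2k$, and $\mathbb EL=\mathbb EA$.

**Lemma 6.** *For every $y$, we have $\|A(y)-L(y)\|\le B\sqrt{bP(y)}$. For uniform $y$, we have $\mathbb EP\le bB^22^{-k}$.*

*Proof.* Group the monomials of degree greater than $k$ by their $(k+1)$-st variable:
$$A-L=\sum_{j=1}^bG_{j-1}^k\,y_j\Delta_jA_{j+1}\cdots A_b .$$
The matrix $\Delta_jA_{j+1}\cdots A_b$ is half the difference of two interval products, so its norm is at most $B$. Since $G_0^k=0$, Cauchy–Schwarz gives the first claim. Parseval's identity and (6) give $\mathbb E\|G_j^k\|^2\le B^22^{-k}$. ∎

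**Proposition 7.** *Theorem 1 holds with work $\tilde O(n\ell\eta^6)$.*

*Proof.* By Lemma 5 we may assume the instance is damped. Apply Lemma 6 to the whole of test $i$, obtaining $L_i$ and $P_i$. Put $\tau=\varepsilon/(2\ell)$ and
$$\Psi=\sum_{i=1}^\ell\Big(u_i^{\mathsf T}L_iv_i+\tau+\frac{nB^6}{\tau}P_i\Big).$$
Since $B^3\sqrt{nP_i}\le\tau+nB^6P_i/\tau$, we have $F\le\Psi$ everywhere. For a suitable $k=O(\log N)$,
$$\mathbb E\Psi\le\mathbb EF+\varepsilon/2+\ell n^2B^82^{-k}/\tau\le\mathbb EF+\varepsilon .$$

Next we write $\Psi$ as a sum of tests. For one original test, let $\tilde A_j$ be the block matrix indexed by $0,\dots,k$, with $M_j$ on the diagonal and $y_j\Delta_j$ on the superdiagonal. Block $(0,e)$ of $\tilde A_1\cdots\tilde A_j$ is $G_j^e$. So $u^{\mathsf T}Lv$ is a test of width $(k+1)\eta$.

Put $T_j=\tilde A_j\otimes\tilde A_j$. In terms of standard basis vectors, let $\alpha=\sum_a\mathbf e_{0,a}\otimes\mathbf e_{0,a}$ and $\beta=\sum_a\mathbf e_{k,a}\otimes\mathbf e_{k,a}$. Then $\|G_j^k\|^2=\alpha^{\mathsf T}T_1\cdots T_j\beta$, and therefore
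$$P=(\alpha^{\mathsf T},0)\ \prod_{j=1}^n\begin{pmatrix}T_j&T_j\beta\\0&1\end{pmatrix}\begin{pmatrix}0\\1\end{pmatrix}.$$
Thus $\Psi$ has degree at most $2k$ and is a sum of $O(\ell)$ tests of width $O(k^2\eta^2)$. Apply Theorem 2. ∎

This already gives nearly linear work for polylogarithmic width.

## 5. Reducing the dependence on the width

The tensor squares in Proposition 7 are expensive. On short blocks we can avoid forming them. Fix $\omega_0<\omega$ such that matrices can be multiplied in work $O(\eta^{\omega_0})$ and depth $O(\log\eta)$, by recursion on a fixed bilinear algorithm.

**Lemma 8.** *Let $x$ be uniform on a coset of a subspace of $\Sigma^b$, given by a spanning set of overlap at most $r$. Let $y_j$ be the sign of the first bit of $x_j$. Then $\mathbb EA(y)$ and $\mathbb EP(y)$ can be computed in work $(2^rbk)^{O(1)}\eta^{\omega_0}$ and depth $\operatorname{poly}(r,k,\log(b\eta))$.*

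*Proof.* Generate $x$ by giving each spanning vector an independent uniform coefficient in $\mathbb F_2$. Let $\sigma_j$ list the coefficients whose intervals contain $j$, and let $\sigma_0$ be empty. Then $\sigma_j$ takes at most $2^r$ values and determines $y_j$.

Each coefficient is present on an interval of positions, so $(\sigma_j)$ is a Markov chain. Its transition probabilities $\pi_{i,j}$ from time $i$ to time $j$ are explicit: shared coefficients are copied, and new ones are uniform.

We obtain $\mathbb EA$ by multiplying the block matrices with blocks $\pi_{j-1,j}(\sigma',\sigma)A_j(y_j(\sigma))$ and summing over the final state.

For $\mathbb EP$, define, for $0\le e,f\le k$,
$$X_j^{e,f}(\sigma)=\mathbb E\big[\mathbf 1_{\sigma_j=\sigma}\,(G_j^e)^{\mathsf T}G_j^f\big].$$
Terms with a negative superscript are zero. The identity $G_j^e=G_{j-1}^eM_j+y_jG_{j-1}^{e-1}\Delta_j$ and the Markov property give
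$$X_j^{e,f}(\sigma)=\sum_{\sigma'}\pi_{j-1,j}(\sigma',\sigma)\,M_j^{\mathsf T}X_{j-1}^{e,f}(\sigma')M_j+Y_j^{e,f}(\sigma),$$
where
$$Y_j^{e,f}(\sigma)=\sum_{\sigma'}\pi_{j-1,j}(\sigma',\sigma)\Big[y_j(\sigma)\Delta_j^{\mathsf T}X_{j-1}^{e-1,f}(\sigma')M_j+y_j(\sigma)M_j^{\mathsf T}X_{j-1}^{e,f-1}(\sigma')\Delta_j+\Delta_j^{\mathsf T}X_{j-1}^{e-1,f-1}(\sigma')\Delta_j\Big].$$
Set $Y_0^{e,f}=X_0^{e,f}$ and $M_{i,j}=M_{i+1}\cdots M_j$. Unrolling the recurrence gives
$$X_j^{e,f}(\sigma)=\sum_{i=0}^j\sum_{\sigma'}\pi_{i,j}(\sigma',\sigma)\,M_{i,j}^{\mathsf T}Y_i^{e,f}(\sigma')M_{i,j}.$$
The matrices $Y^{e,f}$ involve only matrices $X$ whose superscripts have a smaller sum. So we compute everything in $2k+1$ phases, one for each value of $e+f$, treating all positions in parallel. Finally, $\mathbb EP=\sum_{j,\sigma}\operatorname{tr}X_j^{k,k}(\sigma)$. ∎

**Proposition 9.** *There is a constant $\gamma\in(0,1)$ with the following property. If Theorem 1 holds with work $\tilde O(n\ell\eta^a)$, then it holds with work $\tilde O(n\ell\eta^{\max\{\omega,\,a-\gamma/2\}})$.*

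*Proof.* By Lemma 5, it suffices to solve a damped instance. We may assume $\eta\ge2$. By decreasing $\varepsilon$, we may also assume that $N$ exceeds any fixed constant.

**Parameters.** Put $k=\lceil28\log N\rceil$ and $s=\lceil\log2k\rceil$. Let $\lambda$ be the largest power of two not exceeding $\max\{1,\gamma(\log\eta)/s\}$. Compose $s$ copies of $K(\lambda)$. The result is a schedule on $b=2^{s\lambda}$ positions, where
$$\eta^{\gamma/2}\le b\le\max\{4k,\eta^\gamma\}\le N .$$

Call a stage *active* if its order is at most $2k$. By Lemmas 3 and 4, there are at most $(2k)^{12}4^s=\operatorname{polylog}N$ active stages, and they can be listed in polylogarithmic time. For an active stage $t$, the overlap of $C_t$ is at most
$$2\lambda(s+4\log2k)\le10\log b .$$

Pad the instance and split it into $n'=\lceil n/b\rceil$ blocks. Give each position a $\lambda$-bit letter, of which the tests read only the first bit. Let $A_{ip},L_{ip},P_{ip}$ be the quantities of Lemma 6 for test $i$ and block $p$, and put $Q=\sum_{i,p}P_{ip}$.

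We run through the schedule in all blocks simultaneously. At every moment the blocks are independent, and each is uniform on a coset. Write $\mathbb E'$ for expectation under this current distribution. We maintain
$$\Phi:=\mathbb E'[F+N^{22}Q]\le\mathbb EF+\varepsilon.\tag{7}$$
Initially, Lemma 6 gives $\Phi\le\mathbb EF+N^{26}2^{-k}\le\mathbb EF+N^{-2}$. Since $|F|\le\ell B^3\le N^3$, the invariant implies
$$N^{22}\,\mathbb E'Q\le N^4.\tag{8}$$

**Active stages.** At an active stage $t$, we choose an input $z_p$ of $g_t$ for every block. We fix the first bit of all the $z_p$, then the second, and so on. Each intermediate subspace is spanned by $C_t$ and at most $\lambda$ further vectors. Its overlap is thus at most $11\log b$, and Lemma 8 computes the block expectations.

As a function of the $n'$ bits $\zeta_p$ being fixed, the new value of $\Phi$ is a sum of $\ell$ $B$-bounded tests and a function $\sum_pq_p(\zeta_p)$ with $q_p\ge0$. The latter is a width-two test with matrices $\left(\begin{smallmatrix}1&q_p\\0&1\end{smallmatrix}\right)$. It is $N^5$-bounded, because (8) gives $\sum_p\max q_p\le2N^4$.

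Apply the assumed algorithm to this instance with error $N^{-3}$. Then $\Phi$ rises by at most $N^{-3}$.

**Inactive stages.** Skip each maximal run of inactive stages, leaving the offsets unchanged. By (1), this preserves the expectation of every function of degree at most $2k$ on a block. In particular it preserves $\mathbb E'L_{ip}$ and $\mathbb E'P_{ip}$.

By Lemma 6 and Jensen's inequality, $\mathbb E'A_{ip}$ changes by at most $2B\sqrt{b\,\mathbb E'P_{ip}}$ in norm. Replace these matrices one at a time in each test. The vectors $u_i,v_i$ and the products on either side of the replaced matrix all have norm at most $B$. By Cauchy–Schwarz and (8), $\Phi$ therefore changes by at most
$$2B^5\sum_{i,p}\sqrt{b\,\mathbb E'P_{ip}}\le2B^5\sqrt{b\ell n\,\mathbb E'Q}\le2N^6\cdot N^{-9}=2N^{-3}.$$

There are only $\operatorname{polylog}N\le N$ calls and skipped runs. Hence $\Phi\le\mathbb EF+3N^{-2}$ throughout, which proves (7) inductively. At the end the distribution is a single point $x$. Since $Q\ge0$, we have $F(x)\le\mathbb EF+\varepsilon$.

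**Cost.** The block expectations cost $\tilde O(n\ell\,b^{O(1)}\eta^{\omega_0})$, with an absolute constant in the exponent of $b$. This is $\tilde O(n\ell\eta^\omega)$ when $\gamma$ is small enough.

If $n\le b$, the smaller instances have length one and are solved directly. Otherwise $n'\le2n/b$, and the calls cost $\tilde O(n\ell\eta^{a-\gamma/2})$ in total. Their parameters are polynomial in $N$, so the depth remains polylogarithmic. ∎

**Proof of Theorem 1.** Start with Proposition 7 and apply Proposition 9 a constant number of times.

It remains to bound the precision. The algorithm compares computed real values only when it chooses the best letter in an instance of length one. It makes $\operatorname{polylog}N$ such choices. Given the earlier choices, the compared values are computed from the input by a division-free arithmetic circuit of polylogarithmic depth.

All exact intermediate values have magnitude at most $2^{\operatorname{polylog}N}$. The largest come from the truncated products and their tensor squares, which have magnitude $N^{O(k)}$. Each layer of the circuit thus amplifies errors by at most $2^{\operatorname{polylog}N}$, and so does the whole circuit.

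With $\operatorname{polylog}N$ bits of precision, every choice is therefore optimal up to any required inverse polynomial. These losses add, and are absorbed by running each call with half its error allowance. The input entries are needed only to this precision. ∎

## 6. Applications

For a linear form $z(y)$ in signs, $e^{\mathrm iz(y)}$ is a complex test of width one whose factors have modulus one. We can therefore use trigonometric polynomials in place of counter automata.

**Corollary 10 (Gale–Berlekamp).** *Given $A\in\{\pm1\}^{n\times n}$, one can find $x,y\in\{\pm1\}^n$ with $x^{\mathsf T}Ay\ge(\sqrt{2/\pi}-o(1))n^{3/2}$ in work $\tilde O(n^2)$ and polylogarithmic depth.*

*Proof.* Put $R=\lceil\log n\rceil$ and
$$\varphi(z)=\frac{4R}{\pi}\sum_{\substack{1\le h\le R^2\\h\text{ odd}}}\frac{1-\cos(hz/R)}{h^2}.$$
The untruncated series is the distance from $z$ to $2\pi R\mathbb Z$. Its terms are nonnegative, so
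$$|z|-z^2/R-O(1/R)\le\varphi(z)\le|z| .$$
For $z_i=(Ay)_i/\sqrt n$, we have $\mathbb Ez_i^2=1$ and $\mathbb E|z_i|=\sqrt{2/\pi}+o(1)$.

Apply Theorem 1 to $-\sum_i\varphi(z_i)$, which is a sum of $\tilde O(n)$ tests of constant width. We obtain $y$ with $\sum_i|z_i|\ge(\sqrt{2/\pi}-o(1))n$. Let $x_i$ be the sign of $z_i$. ∎

**Corollary 11 (Goemans–Williamson rounding).** *Fix $\varepsilon>0$. Consider a graph with $m$ edges, no isolated vertices, nonnegative edge weights $w_{ab}$ summing to one, and a unit vector $v_a\in\mathbb R^d$ for each vertex. In work $\tilde O(md)$ and polylogarithmic depth, one can find a cut of weight at least*
$$\sum_{ab}w_{ab}\frac{\arccos\langle v_a,v_b\rangle}{\pi}-\varepsilon .$$

The maximum cut has weight at least $1/2$. A near-optimal SDP solution, with $d\le n$, is therefore rounded with ratio $0.878\ldots-O(\varepsilon)$ [GW] in work $\tilde O(mn)$.

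*Proof.* It suffices to achieve error $O(\varepsilon)$. Let $s(z)$ be the Fejér mean of order $H=\lceil\varepsilon^{-3}\rceil$ of the square wave $\operatorname{sgn}\sin(\varepsilon z)$. Then $|s|\le1$. The Fejér kernel has mass $O(1/(H\delta))$ outside $[-\delta,\delta]$. Hence $s(z)=\operatorname{sgn}z+O(\varepsilon)$ for $\varepsilon\le|z|\le1/\varepsilon$.

For $g\in\mathbb R^d$, put $s_a=s(\langle v_a,g\rangle)$, and cut the graph according to the signs of the $s_a$. Since $|\operatorname{sgn}s_a-s_a|\le1-s_a^2$, the cut has weight at least
$$V(g)=\tfrac12\sum_{ab}w_{ab}\,(s_a^2+s_b^2-s_as_b-1).$$
Using $\varepsilon$-accurate values of the $s_a$ to choose the signs loses only $O(\varepsilon)$.

For standard Gaussian $g$, we have $\mathbb E|s_a-\operatorname{sgn}\langle v_a,g\rangle|=O(\varepsilon)$. A random hyperplane separates $v_a$ and $v_b$ with probability $\arccos\langle v_a,v_b\rangle/\pi$. So $\mathbb EV$ is at least the desired sum minus $O(\varepsilon)$.

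Now replace each coordinate of $g$ by a sum of $q$ independent signs divided by $\sqrt q$. Since $|\cos t-e^{-t^2/2}|\le t^4$, this changes $\mathbb Ee^{\mathrm i\langle\xi,g\rangle}$ by at most $\|\xi\|^4/q$.

The function $V$ is a combination of $O(mH^2)$ such exponentials, with $\|\xi\|\le2H$ and total absolute coefficient $O(H^2)$. Thus $q=\operatorname{poly}(1/\varepsilon)$ changes $\mathbb EV$ by at most $\varepsilon$. Apply Theorem 1 to $-V$, whose tests have length $dq$ and constant width. ∎

The remaining applications use a trigonometric tail bound. For a variable with $|z|\le M$, a threshold $R>0$ and an integer $p\ge1$, put
$$D_{R,p}(z)=2^p\sum_{j=0}^{J}\sin^{2p}\!\Big(\frac{z}{2^jR}\Big),\qquad J=\max\{0,\lceil\log(M/R)\rceil\}.$$
This nonnegative function has three properties.

- If $R<|z|\le M$, then $D_{R,p}(z)\ge1$. Indeed, one argument has absolute value in $[1,2]$, where $\sin^2\ge1/2$.
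- If $\mathbb EZ^{2p}\le(R/2)^{2p}$, then $\mathbb ED_{R,p}(Z)\le2^{1-p}$. This follows from $|\sin t|\le|t|$.
- It is a combination of $O(p(J+1))$ exponentials $e^{\mathrm i\theta z}$ with $|\theta|\le2p/R$, and total absolute coefficient at most $2^p(J+1)$.

We also use Khintchine's inequality $\mathbb E\langle v,y\rangle^{2p}\le p^p\|v\|^{2p}$ for uniform signs $y$.

**Corollary 12 (fooling automata).** *Let $f_1,\dots,f_\ell:\{0,1\}^n\to[0,1]$ be computed by deterministic automata with $\eta$ states. In work $\tilde O(n\ell\eta^\omega/\varepsilon^2)$ and polylogarithmic depth, one can find $m=O(\varepsilon^{-2}\log2\ell)$ strings on which the average of every $f_i$ is within $\varepsilon$ of $\mathbb Ef_i$.*

*Proof.* Compute the means by matrix multiplication. Put $p=\lceil\log8\ell\rceil$, $m=\lceil4p/\varepsilon^2\rceil$, and
$$Z_i=\sum_{r=1}^m\big(f_i(x^r)-\mathbb Ef_i\big).$$
Symmetrization and Khintchine's inequality give $\mathbb EZ_i^{2p}\le(pm)^p\le(\varepsilon m/2)^{2p}$. So $F=\sum_iD_{\varepsilon m,p}(Z_i)$ has mean at most $1/4$.

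Each $e^{\mathrm i\theta Z_i}$ is a complex test of length $mn$ and width $\eta$. It runs the automaton on each string, multiplies by the phase determined by the final state, and returns to the start state. Every interval product has one nonzero entry per row, of modulus one.

Theorem 1 now finds strings with $F\le1/2$. This forces $|Z_i|\le\varepsilon m$ for all $i$. ∎

**Corollary 13 (Johnson–Lindenstrauss).** *Given unit vectors $v_1,\dots,v_\ell\in\mathbb R^d$ and $0<\varepsilon<1$, one can find $Y\in\{\pm1\}^{m\times d}$ with $m=O(\varepsilon^{-2}\log2\ell)$ and $\big|\|Yv_i\|^2/m-1\big|\le\varepsilon$ for all $i$. The work is $\tilde O(\ell d/\varepsilon^2)$ and the depth is polylogarithmic.*

*Proof.* Put $z_{ir}=(Yv_i)_r$, $Z_i=\sum_r(z_{ir}^2-1)$ and $p=\lceil\log16\ell\rceil$. For uniform $Y$ and fixed $i$, the $z_{ir}$ are independent and subgaussian. Bernstein's inequality gives $(\mathbb EZ_i^{2p})^{1/2p}=O(\sqrt{pm}+p)$. This is at most $\varepsilon m/2$ when $m=\lceil Cp/\varepsilon^2\rceil$ and $C$ is large.

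Thus $\Phi=\sum_iD_{\varepsilon m,p}(Z_i)$ has mean at most $1/8$, and it suffices to find $Y$ with $\Phi<1$. The function $\Phi$ is a combination of $\tilde O(\ell)$ products $\prod_re^{\mathrm i\theta z_{ir}^2}$ with $|\theta|\le1$. Let $S\ge1$ be a polynomial bound on its total absolute coefficient. Set
$$q=\lceil\log(32S\ell m)\rceil,\qquad R=2\sqrt q,\qquad\delta=\frac1{8Sm},\qquad\Gamma=\sum_{i,r}D_{R,q}(z_{ir}).$$
Then $\mathbb E\Gamma\le1/(16S)$.

We next approximate $e^{\mathrm i\theta z^2}$ by a trigonometric polynomial. On $[-R,R]$ we have $z^2=4R^2\arcsin^2t$, where $t=\sin(z/2R)$ and $|t|\le1/2$. The Taylor coefficients of $\arcsin^2$ are nonnegative and sum to $\pi^2/4$. Truncation at degree $O(\log(R/\delta))$ therefore gives a function $\psi(z)$ that is within $\delta/3$ of $z^2$ on $[-R,R]$ and always lies in $[0,\pi^2R^2]$.

Approximate $e^{\mathrm i\theta\psi}$ within $\delta/3$ by its Taylor polynomial in $\psi$ of degree $O(R^2+\log(1/\delta))$, and divide by $1+\delta/3$. The result is a trigonometric polynomial
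$$T_\theta(z)=\sum_{|h|\le H}c_he^{\mathrm ihz/2R}$$
of polylogarithmic degree $H$. It satisfies $|T_\theta|\le1$ everywhere, and $|T_\theta(z)-e^{\mathrm i\theta z^2}|\le\delta$ on $[-R,R]$.

Substitute $T_\theta$ in $\Phi$ and take the real part, obtaining $\tilde\Phi$. If all $|z_{ir}|\le R$, then $|\Phi-\tilde\Phi|\le Sm\delta=1/8$. Otherwise $|\Phi-\tilde\Phi|\le2S\le2S\Gamma$. Hence
$$F=\tilde\Phi+2S\Gamma+1/8$$
satisfies $F\ge\Phi$ and $\mathbb EF\le5/8$.

Finally, read $Y$ row by row. The product $\prod_rT_\theta(z_{ir})$ is a test of width $2H+1$: use diagonal phase matrices within a row, and multiply by $c\mathbf 1^{\mathsf T}$ between rows. It is $O(H)$-bounded, because $|c_h|\le1$ and complete rows contribute scalars of modulus at most one.

Each sum $\sum_re^{\mathrm i\theta z_{ir}}$ in $\Gamma$ is an $O(m)$-bounded test of width three. Its coordinates hold the constant one, the current phase, and the running sum.

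So $F$ is a sum of $\tilde O(\ell)$ polynomially bounded tests of length $md$ and polylogarithmic width. Apply Theorem 1 with error $1/8$. ∎

## 7. Scope of the results

Theorem 1 can approximately compare a bounded product $u^{\mathsf T}M_1\cdots M_nv$ with a threshold $\theta$: take $F=(-1)^{x_1}(u^{\mathsf T}M_1\cdots M_nv-\theta)$. Any improvement of the factor $\eta^\omega$ for general tests would therefore give the same improvement for approximating such products in polylogarithmic depth. For wide automata with sparse transition tables, work $\tilde O(n\ell\eta)$ may be possible, but we have not proved it.

When a whole fooling distribution is required, the bound of [GH] can be smaller than that of Corollary 12 if $\eta$ is large and $\varepsilon$ is very small. Our bounds also charge each test for all $n$ positions, so they do not recover the input-sparsity bound of [GG]. The hidden powers of $\log N$ are large, and we have not tried to optimize them.
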